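\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rk}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Oscillating singular integrals: a short proof]{Oscillating singular integrals on graded Lie groups: a short proof of the weak $(1,1)$ estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cardona and Ruzhansky that oscillating singular integrals on a graded Lie group are of weak type $(1,1)$. On $\mathbb R^n$ this is Fefferman's theorem. We make no Calder\'on--Zygmund decomposition. We cut the function at a fixed height, spread each point of the upper part over a small ball, and estimate a Sobolev norm of the result by one symmetric double integral. The argument covers all $0\le\theta<1$, needs only one of the two Fourier conditions in the original statement, and does not require the support of the kernel to be small.
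\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Outline}
Cardona and Ruzhansky \cite[Theorem 1.1]{CR} proved the weak $(1,1)$ inequality for convolution operators on a graded Lie group whose kernel satisfies an oscillating H\"ormander condition and whose Fourier transform decays relative to a Rockland operator. The purpose of this note is to prove their theorem more simply. Besides Plancherel's theorem and the spectral theorem, we use two textbook facts: the Hardy--Littlewood maximal theorem, and the rapid decay of the heat kernel of a Rockland operator. They are stated in Section~\ref{sec:prelim}. The proof is in Section~\ref{sec:proof}.

\subsection{Historical aspects}
Oscillating multipliers were studied by Hirschman \cite{Hi} and Wainger \cite{Wa}. Fefferman \cite[Theorem $2'$]{Fe} obtained the weak $(1,1)$ estimate on $\mathbb R^n$, and Fefferman and Stein \cite{FeS} the Hardy space estimate. Later developments include weighted inequalities \cite{Cha}, operators of non-convolution type \cite{AM}, spectral multipliers on stratified groups \cite{CiW}, and the extensions to graded and to compact Lie groups in \cite{CR,CRc}.

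The proofs of the weak type estimate known to us all begin with a Calder\'on--Zygmund or Whitney decomposition. In Fefferman's argument, which \cite{CR} follows, a bad function $b_j$ living on a ball of radius $r_j$ is mollified at the smaller scale $r_j^{1/(1-\theta)}$. The H\"ormander condition controls the error. Most of the work goes into an $L^2$ bound for a Bessel potential of the sum of the mollified pieces \cite[Lemma 3.1]{CR}. That potential is split into a near part and a far part. The near part is treated by bounded overlap and a rescaling on the unitary dual. The far part is treated by $L^1$ and $L^\infty$ bounds, which rest on pseudo-differential kernel estimates, a comparison of the values of the kernel across each ball, and a second overlap argument.

We keep Fefferman's two ideas: mollifying at the scale $r^{1/(1-\theta)}$, and passing to a Bessel potential. The rest is replaced as follows.
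\begin{itemize}
\item The bad part is just the restriction of $f$ to the set where $|f|$ is large. There is no family of balls to select, and no cancellation or overlap property to verify.
\item Each point has its own mollification radius, given by a formula. The mollifier is the normalised indicator of a ball.
\item The $L^2$ bound is not split into near and far parts. After expanding the square, we only need the height and the support of a convolution of three normalised indicators.
\end{itemize}

These devices have precedents. Folch-Gabayet and S\'aenz \cite{FGS} use, on the line, Whitney intervals whose length is a nonlinear function of the distance to the complement of $\{Mf>\alpha\}$. Our radius is a pointwise counterpart of that length. Expanding a square and ordering the two factors by scale is familiar from weak type estimates for rough operators, see Christ \cite{Chr}. Lemma~\ref{lem:energy} is close in spirit to a dual form of the tangential maximal inequality for potentials of Nagel, Rudin and Shapiro \cite{NRS}; see also \cite{AB}. For standard singular integrals, alternatives to the Calder\'on--Zygmund decomposition appear in \cite{NTV,St}, and for Riesz transforms it has recently been replaced by an obstacle problem \cite{OSS,MWZ}. We use no result from these papers.

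\subsection{The main result}
Let $G$ be a graded Lie group of homogeneous dimension $Q$, with a homogeneous quasi-norm $|\cdot|$. Let $\Rk$ be a positive Rockland operator on $G$, homogeneous of degree $\nu$, and let $0\le\theta<1$. Throughout, $C$ denotes a constant depending only on these data.

\begin{theorem}\label{thm:main}
Let $K$ be a compactly supported distribution on $G$ which is locally integrable on $G\setminus\{e\}$, and let $Tf=f*K$. Suppose that
\begin{equation}\label{eq:F}
A:=\sup_{\pi\in\widehat G}\big\|\widehat K(\pi)\,(1+\pi(\Rk))^{\frac{Q\theta}{2\nu}}\big\|_{\mathrm{op}}<\infty
\end{equation}
and
\begin{equation}\label{eq:H}
[K]_\theta:=\sup_{0<R<1}\ \sup_{|w|<R}\ \int_{|x|\ge 2R^{1-\theta}}|K(w^{-1}x)-K(x)|\,dx<\infty .
\end{equation}
Put $H:=[K]_\theta+2\int_{|x|\ge1}|K(x)|\,dx$. Then, for all $f\in C_0^\infty(G)$ and $\lambda>0$,
\begin{equation}\label{eq:weak}
|\{|Tf|>\lambda\}|\le C\,\frac{A+H}{\lambda}\,\|f\|_1 .
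\end{equation}
Hence $T$ extends to a bounded operator from $L^1(G)$ to $L^{1,\infty}(G)$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{CR}. That statement assumes in addition that $\supp K$ has diameter less than $1$, and that \eqref{eq:F} also holds with the two factors in the opposite order. The case $\theta=0$, which is quoted there from \cite{CoW}, is included in the proof below.
\end{remark}

\begin{remark}
For $\theta>0$ one cannot replace $A$ in \eqref{eq:weak} by $\|T\|_{L^2\to L^2}$, although a bound of that form is indicated in \cite[Remark 1.2]{CR}. Indeed, on $\mathbb R$ let $K=\delta^{-1}k(\cdot/\delta)$ with $k\in C_0^\infty$. The $L^2$ norm and the weak $(1,1)$ norm of $T$ do not depend on $\delta$. The integral in \eqref{eq:H} vanishes unless $R^{1-\theta}=O(\delta)$, and it is at most $R\delta^{-1}\|k'\|_1$. So $H\to0$ as $\delta\to0$. Testing on an approximate identity, we would get $\|k\|_{L^{1,\infty}}\le C\|\widehat k\|_\infty$. This fails for $k(x)=e^{iNx^2}\psi(x)$, with $0\ne\psi\in C_0^\infty$ fixed and $N$ large.
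\end{remark}

\subsection{Open problems}
The conjecture and the problem posed in \cite[Section 1.4]{CR} are not addressed here. Our proof raises one further question: on a non-abelian group, does the theorem remain true if \eqref{eq:F} is assumed only with the factors in the opposite order? We do not know the answer.

\section{Analysis on graded groups}\label{sec:prelim}

General references for this section are \cite{FoS} and \cite{FR}.

\subsection{Balls and the maximal function}
Write $x\mapsto t\cdot x$, $t>0$, for the dilations of $G$. The quasi-norm is continuous, vanishes only at $e$, and satisfies $|x^{-1}|=|x|$ and $|t\cdot x|=t|x|$. There is $\kappa\ge1$ such that $|xy|\le\kappa(|x|+|y|)$. In particular,
\begin{equation}\label{eq:tri}
|x|\ge2\kappa r\ \text{ and }\ |w|<r\quad\Longrightarrow\quad|w^{-1}x|\ge r .
\end{equation}
The balls $B(y,t)=\{x:|y^{-1}x|<t\}$ are open and relatively compact. Haar measure is bi-invariant, and we normalise it so that $|B(y,t)|=t^Q$. Convolution is $u*v(x)=\int u(y)v(y^{-1}x)\,dy$. We set
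\[
\chi_t:=t^{-Q}\,1_{B(e,t)}\quad(t>0),\qquad \chi_0:=\delta_e .
\]
Each $\chi_t$ is a probability measure, invariant under $x\mapsto x^{-1}$.

Let $Mf(x)$ be the supremum of the averages of $|f|$ over all balls containing $x$. The set $\{Mf>\alpha\}$ is open, and the maximal theorem \cite[Chapter 2]{FoS} states that
\begin{equation}\label{eq:max}
|\{Mf>\alpha\}|\le C\alpha^{-1}\|f\|_1 .
\end{equation}

\subsection{Rockland operators and the operator $T$}
A positive Rockland operator is a positive, left-invariant, homogeneous differential operator $\Rk$ such that $\pi(\Rk)$ is injective on smooth vectors for every non-trivial $\pi$ in the unitary dual $\widehat G$. We also write $\Rk$ for its self-adjoint extension to $L^2(G)$. By \cite[Theorem 4.25]{FoS} or \cite[Theorem 4.2.7]{FR}, there is a Schwartz function $h$ such that
\begin{equation}\label{eq:heat}
e^{-\tau^\nu\Rk}u=u*h_\tau,\qquad h_\tau(x)=\tau^{-Q}h(\tau^{-1}\cdot x),\qquad \tau>0 .
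\end{equation}

With $\widehat u(\pi)=\int u(x)\pi(x)^*\,dx$ we have $\widehat{Tu}=\widehat K\,\widehat u$. So \eqref{eq:F} and Plancherel's theorem show that $T$ extends to $L^2(G)$, with
\begin{equation}\label{eq:L2}
\|Tu\|_2\le A\,\|Ju\|_2\le A\,\|u\|_2,\qquad J:=(1+\Rk)^{-\frac{Q\theta}{2\nu}} .
\end{equation}
If $u$ is bounded and compactly supported, then
\begin{equation}\label{eq:ker}
Tu(x)=\int u(y)K(y^{-1}x)\,dy\qquad\text{for a.e. }x\notin\supp u .
\end{equation}
For smooth $u$ this is the definition. In general, mollify $u$: the left side converges in $L^2$, and the right side in $L^1_{\mathrm{loc}}(G\setminus\supp u)$.

\subsection{The Bessel operator and averages over balls}
Define a finite measure $\mu$ on $[0,\infty)$ by
\[
d\mu(t)=\min(t^{Q\theta},t^{-Q})\,\frac{dt}{t}\quad\text{if }\theta>0,\qquad\mu=\delta_0\quad\text{if }\theta=0 .
\]

\begin{lemma}\label{lem:bessel}
For $u\in L^2(G)$ and $R>0$,
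\begin{gather}
\|Ju\|_2^2\le C\int\big\langle|u|*\chi_t,|u|\big\rangle\,d\mu(t),\label{eq:bessel}\\
\int\max(t,R)^{-Q}\,d\mu(t)\le C\max(R,R^{1-\theta})^{-Q}.\label{eq:mu}
\end{gather}
\end{lemma}

\begin{proof}
Both claims are trivial if $\theta=0$, so let $\theta>0$. The spectral theorem and \eqref{eq:heat} give
\[
\|Ju\|_2^2=\frac{\nu}{\Gamma(Q\theta/\nu)}\int_0^\infty\tau^{Q\theta}e^{-\tau^\nu}\langle u*h_\tau,u\rangle\,\frac{d\tau}{\tau}.
\]
Since $h$ is a Schwartz function,
\[
|h_\tau(x)|\le C\tau^Q\max(\tau,|x|)^{-2Q}=2QC\int_\tau^\infty\Big(\frac\tau t\Big)^Q\chi_t(x)\,\frac{dt}{t}.
\]
Insert this and integrate first in $\tau$. We obtain \eqref{eq:bessel}, because
\[
t^{-Q}\int_0^t\tau^{Q+Q\theta}e^{-\tau^\nu}\,\frac{d\tau}{\tau}\le C\min(t^{Q\theta},t^{-Q}).
\]
The integral in \eqref{eq:mu} is at most $CR^{-Q}$, as $\mu$ is finite. It is also at most $\int_0^\infty\max(t,R)^{-Q}t^{Q\theta}\,dt/t=CR^{-Q(1-\theta)}$, as $0<\theta<1$.
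\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Part 1: Cutting and spreading}
Fix $f\in C_0^\infty(G)$ and $\alpha>0$, and put
\[
\Omega=\{Mf>\alpha\},\qquad F=\{|f|\ge2\alpha\},\qquad b=f1_F,\qquad g=f-b .
\]
Since $f$ is continuous, $Mf\ge|f|$. So $F$ is a compact subset of the open set $\Omega$, and $\Omega\ne G$ by \eqref{eq:max}. For $y\in F$ define
\[
r(y)=\frac1{2\kappa}\inf_{x\notin\Omega}|y^{-1}x|,\qquad R(y)=\min\big(r(y),\,r(y)^{\frac1{1-\theta}}\big).
\]
These functions are upper semicontinuous, and they lie between two positive constants on $F$. Note that
\begin{equation}\label{eq:rR}
r(y)=\max\big(R(y),R(y)^{1-\theta}\big).
\end{equation}
A ball $B(y,s)$ with $s>2\kappa r(y)$ contains a point at which $Mf\le\alpha$. Therefore
\begin{equation}\label{eq:mass}
\int_{B(y,s)}|f|\le\alpha\,\big(s+2\kappa r(y)\big)^Q\qquad\text{for all }y\in F,\ s>0 .
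\end{equation}

Now spread the mass of $b$ at $y$ uniformly over $B(y,R(y))$:
\[
\tilde b(v)=\int_Ff(y)\,\chi_{R(y)}(y^{-1}v)\,dy .
\]
If $y\in F$, $|w|<R(y)$ and $x\notin\Omega$, then $|(yw)^{-1}x|\ge r(y)\ge\inf_Fr>0$ by \eqref{eq:tri}. Thus $\tilde b$, like $b$, is bounded and has compact support in $\Omega$. We shall use the splitting
\[
Tf=T(b-\tilde b)+T(g+\tilde b).
\]

\subsection{Part 2: The $L^1$ estimate outside $\Omega$}
By \eqref{eq:ker} and Fubini's theorem, for a.e.\ $x\notin\Omega$,
\[
T(b-\tilde b)(x)=\int_Ff(y)\int\chi_{R(y)}(w)\,\big[K(y^{-1}x)-K(w^{-1}y^{-1}x)\big]\,dw\,dy .
\]
For $y\in F$ and $|w|<R(y)$, the integral of the modulus of the bracket over $x\notin\Omega$ is at most
\[
\int_{|x|\ge2\kappa r(y)}|K(x)-K(w^{-1}x)|\,dx\le H .
\]
Indeed, if $r(y)<1$, then $R(y)<1$ and $r(y)=R(y)^{1-\theta}$, so \eqref{eq:H} applies. If $r(y)\ge1$, then $|x|\ge1$ and $|w^{-1}x|\ge1$ by \eqref{eq:tri}, and we estimate the two terms separately. Hence
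\begin{equation}\label{eq:L1}
\|T(b-\tilde b)\|_{L^1(G\setminus\Omega)}\le H\|f\|_1 .
\end{equation}

\subsection{Part 3: The weak type inequality}
The remaining ingredient is the following lemma, which is proved in the final part.

\begin{lemma}\label{lem:energy}
We have $\|J\tilde b\|_2^2\le C\alpha\|f\|_1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $A>0$, since otherwise $T=0$. As $\|g\|_2^2\le2\alpha\|f\|_1$, the lemma and \eqref{eq:L2} give $\|T(g+\tilde b)\|_2^2\le CA^2\alpha\|f\|_1$. By Chebyshev's inequality, \eqref{eq:max} and \eqref{eq:L1},
\begin{align*}
|\{|Tf|>\lambda\}|&\le|\Omega|+\frac2\lambda\|T(b-\tilde b)\|_{L^1(G\setminus\Omega)}+\frac4{\lambda^2}\|T(g+\tilde b)\|_2^2\\
&\le C\Big(\frac1\alpha+\frac H\lambda+\frac{A^2\alpha}{\lambda^2}\Big)\|f\|_1 .
\end{align*}
The choice $\alpha=\lambda/A$ yields \eqref{eq:weak}. The extension to $L^1(G)$ follows from the density of $C_0^\infty(G)$ and the completeness of $L^{1,\infty}(G)$.
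\end{proof}

\subsection{Final Part: The $L^2$ estimate}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Fix $t\ge0$. By the definition of $\tilde b$,
\[
\big\langle|\tilde b|*\chi_t,|\tilde b|\big\rangle\le\int_F\int_F|f(y)|\,|f(z)|\,W(y,z)\,dz\,dy,
\]
where
\[
W(y,z)=\big(\chi_{R(y)}*\chi_t*\chi_{R(z)}\big)(y^{-1}z).
\]
Each factor is invariant under inversion, so $W(y,z)=W(z,y)$. At the cost of a factor $2$ we may therefore integrate only over $R(z)\le R(y)$.

For such a pair put $m=\max(t,R(y))$, which is the largest of the three radii and does not depend on $z$. The triple convolution is a convolution of probability measures, one of which is $\chi_m$, so it is at most $m^{-Q}$. By the quasi-triangle inequality it vanishes outside $B(e,3\kappa^2m)$. Using \eqref{eq:mass}, we get
\[
\int_{\{z\in F:\,R(z)\le R(y)\}}|f(z)|\,W(y,z)\,dz\le\frac1{m^Q}\int_{B(y,3\kappa^2m)}|f|\le C\alpha\Big(1+\frac{r(y)^Q}{m^Q}\Big).
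\]
Now integrate against $|f(y)|\,dy\,d\mu(t)$. By \eqref{eq:bessel},
\[
\|J\tilde b\|_2^2\le C\alpha\int_F|f(y)|\int\Big(1+\frac{r(y)^Q}{\max(t,R(y))^Q}\Big)\,d\mu(t)\,dy .
\]
The inner integral is at most $C$, by the finiteness of $\mu$, \eqref{eq:mu} and \eqref{eq:rR}.
\end{proof}

\end{document}
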